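# The Square-Root Law for Periodic Windows: How Often Does a Small Error Destroy a Large Chaotic Attractor?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An error $\epsilon$ in the parameter of the quadratic map can turn a large chaotic attractor into an attractor inside a periodic window. Numerical work has fitted the probability of this event by $\epsilon^\alpha$, with $\alpha=0.51\pm0.03$. We prove that $\alpha=1/2$ and determine the prefactor. The number of primary windows wider than $\Delta$ is asymptotic to $A\Delta^{-1/2}$, and the probability is asymptotic to $\frac{16}{9}A\epsilon^{1/2}$, outside a set of scales of logarithmic density zero. The lower bounds hold at every small scale. The constant $A$ is an integral, over the chaotic parameters, of an explicit combination of the invariant density, the Lyapunov exponent and the parameter sensitivity of the critical orbit.

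---

A prediction of chaos is always made from parameters known to finite accuracy. For the quadratic map

$$f_c(x)=x^2+c,\qquad -2\le c\le 1/4,\tag{1}$$

chaos occurs on a parameter set of positive measure [1], while periodic intervals are dense [2,3]. Farmer [4] and Grebogi, McDonald, Ott and Yorke [5] described the resulting uncertainty by power laws.

Two exponents have emerged. Hunt and Ott [6] measured $\alpha=0.51\pm0.03$ for large chaotic attractors. Joglekar, Ott and Yorke [7] measured $\beta\approx0.39$ for chaotic attractors of any size. From the approximate self-similarity of windows [8] they derived

$$\sum_W\left(4|W|/9\right)^{1-\beta}=1,\tag{2}$$

where $W$ runs over the primary windows, and concluded that $\beta<\alpha$. Their argument assumes a power law for the primary widths and uses its fitted exponent.

On the rigorous side, almost every nonperiodic parameter is known to be strongly chaotic [9–11]. The infinitely renormalizable parameters have dimension at least $1/2$ [12] and, according to [13], less than $1$. These results do not determine $\alpha$. Here we obtain both the exponent and the prefactor, without assuming self-similarity.

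A *window* is a parameter interval running from a saddle-node bifurcation of period $p>1$ to the associated crisis. It is *primary* if it lies in no other window. Let $Q_0$ be the set of parameters beyond the Feigenbaum point that lie in no window. Up to measure zero, these are the parameters with a large chaotic attractor. Define

$$N_1(\Delta)=\#\{W\text{ primary}:|W|>\Delta\},\qquad F_0(\epsilon)=\tfrac49\left|\{c\in Q_0:\ c+\epsilon\notin Q_0\text{ or }c-\epsilon\notin Q_0\}\right|.$$

Put $\xi_k(c)=f_c^k(0)$ and $\Lambda_k(c)=(f_c^{k-1})'(c)$, so that $\xi_p'/\Lambda_p=\sum_{k=1}^p1/\Lambda_k$. For almost every $c\in Q_0$ the sum $\tau(c)=\sum_{k\ge1}1/\Lambda_k$ converges, and there is an invariant density $\rho_c$ with Lyapunov exponent $\lambda(c)>0$. We use the pointwise version of $\rho_c$ given by inducing, Eq. (16).

**Theorem.** *The constant*

$$A=\frac32\int_{Q_0}\frac{\rho_c(0)\,|\tau(c)|^{1/2}}{\lambda(c)}\,dc\tag{3}$$

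*is finite and positive. Let $u(t)$ be either $t^{1/2}N_1(t)$ or $\frac9{16}t^{-1/2}F_0(t)$. Then*

$$\liminf_{t\to0}u(t)=A,\qquad \lim_{\Delta\to0}\frac1{\log(1/\Delta)}\int_\Delta^1|u(t)-A|\,\frac{dt}t=0,\qquad u(t)=o\!\left(\log\frac1t\right).\tag{4}$$

*In particular $\alpha=1/2$, and $u(t)\to A$ as $t\to0$ outside a set of logarithmic density zero.*

A renewal theorem will count the windows whose critical orbit reaches a large scale shortly before it closes. Most of the work goes into showing that the other windows add nothing to $A$.

Until the last step we take $-2\le c<c_*$, where $c_*$ is the parameter at which two bands merge into one. The constants $K$ and $b>0$, and those implied by $\lesssim$ and $\asymp$, are uniform in the parameter and the level. We write $\theta_n=e^{-bn}$ and allow $b$ to decrease from line to line.

We use the Yoccoz puzzle as in [3,9]. Any two puzzle pieces are nested or disjoint. Let $V_0$ be the critical piece with real trace $U_0=(a,-a)$, where $a<0$ is a fixed point. Let $V_1=V_0'$ be the critical piece that $f^2$ sends beyond $-a$.

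For $n\ge1$, let $r_n$ be the first return time of $0$ to $V_n$, and let $g_n=f^{r_n}:V_n'\to V_n$ be the central return branch. Let $L_n\ge1$ be the first integer with $g_n^{L_n}(0)\notin V_n'$, and put $V_{n+1}=g_n^{-L_n}(V_n)$. If $L_n>1$ we speak of a *cascade*. The real traces of $V_n,V_n'$ are $U_n,U_n'$.

A *child* of $V_n$ is a critical pullback of degree two. Two standard facts [3,14] will be used.

(A) Every child of $V_n$ other than $V_n'$ lies in $V_{n+1}$.

(B) $V_n$ pulls back univalently along an orbit segment that ends at its first entry into $V_{n+1}$.

A time $q$ is *$n$-good* if $\xi_q\in V_n$ and $V_n$ pulls back univalently along $\xi_1,\dots,\xi_q$. The parameters sharing this pullback form a parapuzzle piece $\Omega$, which we call an *$n$-piece of time $q$*. The combinatorics of the pullback is constant on $\Omega$, and $\xi_q$ winds once around $V_n$ along $\partial\Omega$ [9].

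The unique zero $c_W$ of $\xi_q$ in $\Omega$ is the superstable center of a window $W$. This window is primary, because inside a window there are no good times beyond its period. With $n$ understood, write

$$\omega_W=\Omega\cap\mathbb R,\qquad \omega_W'=\{c\in\omega_W:\xi_q\in U_n'\},\qquad \sigma(W)=1/|\xi_q'(c_W)|.$$

An $n$-good time, and its piece, are *regular* if the time is also $(n-1)$-good. By (B), $r_n$ is regular. Let $D_n\subset\hat D_n$ be its $n$-piece and its $(n-1)$-piece, and let $D_n'=\{c\in D_n:\xi_{r_n}\in V_n'\}$. The real traces of $D_n,D_n'$ are $J_n,J_n'$. The window $W_n\subset J_n'$ is the set where $L_n=\infty$. Every primary window is of this form, and $n$ is its *level*.

The derivation of the theorem rests on the following nine results.

**(i) *Moduli.*** Lyubich [3, Theorem III; 9, Theorem A] proved that, for parameters of the Mandelbrot set beyond $c_*$, the annuli

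$$V_n\setminus V_n',\qquad D_n\setminus D_{n+1},\qquad D_n\setminus D_n'$$

have moduli at least $bn$. Throughout the initial wake, $V_0\setminus V_1$ has modulus at least $b$ and $\partial V_0$ moves with bounded dilatation. We draw two consequences.

First, let $Y_n$ be the child of $V_{n-1}$ of order $r_n$, so that $V_n'\subset Y_n\subset V_n$. Then $\operatorname{mod}(Y_n\setminus V_n')\ge bn$ on all of $D_n$. Indeed, this annulus doubly covers $V_{n-1}\setminus V_n$, and by the $\lambda$-lemma the modulus of $V_{n-1}\setminus V_{n-1}'$ varies by a bounded factor over $D_n$.

Second, the motion of $\partial V_n$ over $D_n$ extends to a motion of the plane that fixes $0$ and has bounded dilatation. If $L_{n-1}=1$, the motion exists over $D_{n-1}$, and the $\lambda$-lemma applies. Otherwise $\hat D_n\subset D_{n-1}'$, where $V_{n-1}\setminus V_{n-1}'$ moves with bounded dilatation. Its holonomy shows that $D_n$ has bounded hyperbolic diameter in $\hat D_n$, over which $\partial V_n$ moves. For $n=1$ use the holonomy of $V_0$ in the same way.

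**(ii) *Phase and parameter distances.*** This is a uniform version of the similarity between the two planes [9,15]. Let $\Omega$ be an $n$-piece of time $q$, with conformal radius $\operatorname{rad}\Omega$ at its center, and let $R_n=\operatorname{dist}(0,\partial V_n)$. Call a holomorphic function $y$ on $\Omega$ *inner* if $y(c)$ stays at bounded hyperbolic distance from $0$ in $V_n$. Then $\xi_q=y$ has a unique solution $c_y$. If $y$ and $z$ are inner and nowhere equal, then

$$|\xi_q'-y'|(c_y)\asymp\frac{R_n(c_y)}{\operatorname{rad}\Omega},\qquad |c_y-c_z|\asymp\frac{|y-z|}{|\xi_q'-y'|}(c_y).\tag{5}$$

*Proof.* Let $w_n(c)$ continue a point of $\partial V_n$ nearest to $0$. By (i), $|w_n|\asymp R_n\asymp\operatorname{dist}(y,\partial V_n)$, and the holonomy $\Omega\to V_n$ is uniformly quasiconformal. So $c_y$ is at bounded hyperbolic distance from the center, and $\Phi=(\xi_q-y)/w_n$ is bounded on bounded hyperbolic discs about it.

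By the argument principle, $\Phi$ takes each value in a disc $|t|<b$ exactly once. The Koebe and Cauchy estimates then give $|\Phi(c)|\asymp|c-c_y|/\operatorname{rad}\Omega$ on these hyperbolic discs. This proves the first relation.

The function $\Gamma=(z-y)/w_n$ is bounded and has no zeros. By Harnack's inequality, $\log(K/|\Gamma|)$ changes by a factor $1+O(d)$ over a hyperbolic distance $d\lesssim1$. Hence:

(H) A bounded zero-free function $\Gamma$ changes by a bounded factor over hyperbolic distances $O(|\Gamma|^b)$.

Since $\Phi(c_z)=\Gamma(c_z)$, the hyperbolic distance from $c_y$ to $c_z$ is $O(|\Gamma(c_y)|^b)$. Now (H) gives the second relation. ∎

In particular,

$$|\omega_W'|\asymp\sigma(W)|U_n'|\lesssim\theta_n\operatorname{dist}(\omega_W',\partial\omega_W),\qquad |\omega_W|\asymp\sigma(W)|U_n|\lesssim\theta_n\operatorname{dist}(\omega_W,\partial\hat\omega).\tag{6}$$

The second formula is for regular pieces, with $\hat\omega$ the real $(n-1)$-piece of the same time. Almost every nonperiodic parameter has a recurrent critical point [11], so the intervals $J_{n+1}$ fill $J_n\setminus W_n$ up to measure zero. By (6), windows occupy a fraction $O(\theta_n)$ of $J_n$.

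**(iii) *A window and its vicinity.*** For a primary window of period $p$,

$$|W|\,|\Lambda_p\xi_p'|(c_W)\asymp1,\quad\text{and this product tends to }9/4\text{ as the level grows.}\tag{9}$$

This is the width formula of [8].

For $c\in J_n'\setminus W_n$ put $\Lambda=\Lambda_{r_n}$ and $G(z)=\Lambda g_n(z/\Lambda)=\kappa+z^2+\cdots$. The cascade is *low* if $\kappa>0$ and *high* if $\kappa<0$. Let $\eta_n$ be the infimum of $\min\{1,\operatorname{dist}(\cdot,W_n)/|W_n|\}$ over $J_{n+1}$. By (6), this function varies by a bounded factor there. For real $z\ge0$ in the domain of $G$ we have $G'(z)\asymp z$, and

$$\begin{aligned}&\text{low:}&&\kappa\gtrsim1,\quad G(z)-z\gtrsim\eta_n+(z-z_*)^2;\\ &\text{high:}&&G'(z_*)\ge1+b,\quad G(z)-z\gtrsim z-z_*\ \ (z>z_*),\quad \min\{1,|\kappa|-z_*\}\asymp\eta_n.\end{aligned}\tag{10}$$

Here $z_*$ minimizes $G(z)-z$ in the low case and is the positive fixed point in the high case.

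*Proof.* By (B), $G(z)=\varphi(z^2)$ with $\varphi$ of bounded distortion. The function $S=\Lambda w_n$ satisfies $|S|\gtrsim1/\theta_n$ on $D_n$, because $R_n/|\Lambda|\lesssim(\operatorname{diam}V_n')^2\lesssim\theta_n^2R_n^2$. Also $\kappa=S\Phi$, with $\Phi$ as in (ii) for $y=0$.

Take any sequence of pieces $D_n$ and pass to a subsequence. If $S$ tends to infinity at the centers, (H) shows that $\kappa$ becomes an affine coordinate and $G\to\kappa+z^2$ locally uniformly. Harnack's inequality shows that $|\kappa|\to\infty$ on the rest of $J_n'$, where (10) follows from $G'(z)\asymp z$. If $S$ stays bounded, uniformize $D_n$. The families then converge to a quadratic-like family over the disc, and $J_n'$ stays in a compact set.

The ends of $W_n$ are the zeros of $(z_1-z_2)^2$, where $z_1,z_2$ are the fixed points of $G$, and of $1+G^2(0)/G(0)$. Each function has exactly one zero in $D_n$, and it is simple [16]. Neither limit function vanishes at the center. By Hurwitz's theorem, the limit zeros are also unique and simple. This gives (9) and the dependence on $\eta_n$ in (10). The remaining bounds hold because a limit map has only two fixed points, counted with multiplicity, and both repel in the high case. ∎

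Define the cost of a cascade by

$$(P_n,H_n)=(\eta_n^{-3/2},0)\ \text{ if low},\qquad (P_n,H_n)=(1,\eta_n^{-1/2})\ \text{ if high}.$$

Put $P_n=H_n=0$ in all other cases, including $n=0$.

**(iv) *Return branches.*** A *branch* is a component of the domain of the first return map to $U_n$. A noncentral branch is *ordinary* if $V_{n-1}$ pulls back univalently along it, and *special* otherwise. A special branch lies in a child $Y$ of $V_{n-1}$ whose order is its return time $s<r_n$. It persists over $\hat D_n$.

If $Y\subset V_n$, let $B^*$ be the interval joining the special branch $B$ to the outer end of $Y$. By (i), $|B|\lesssim\theta_n|B^*|$. The intervals $B^*$ are disjoint and meet no special or central branch. To see this, note that $f^s$ sends later children to the side of $0$ containing $\xi_s$, and sends $B^*$ to the other side.

By (A), the only other special branches are the two branches of $g_{n-1}$ after a high cascade. In that case let $x_j$ be the rescaled right end of $g_{n-1}^{-j}(U_{n-1})$, and let $L=L_{n-1}$. Then $x_L$ is the end of $U_n$, and $x_L\le|\kappa|<x_{L-1}$. The intervals $\pm Z$, where $Z=(x_{L+1},x_L)$, meet only ordinary branches. By (10), their relative length in $U_n$ is $\asymp\eta_{n-1}$.

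Fix a small $\eta_0$. If $\eta_{n-1}<\eta_0$, call these two branches *wide*. The positive preimage of $-Z$ is then an interval $(x',x'')$ with $x'\le(1-b)x''$ and $x''\asymp\eta_{n-1}^{1/2}x_L$. We also call the two branches of $f^2$ in $U_0$ wide. For $n\ge1$, every branch that is not wide satisfies $|B|\lesssim\operatorname{dist}(B,\partial U_n)$.

Now take an $n$-piece of time $p$ with window $W$. Let $q\le p$ be the last regular $n$-good time, and suppose $U_n'$ is not visited during $[q,p)$. All branches used in between are special, since an ordinary one would end at a regular time. Their inverse composition $\phi$ therefore persists over the $(n-1)$-piece $\hat\Omega$ of time $q$, and (5) gives

$$\sigma(W)\asymp|\phi'(0)|\operatorname{rad}\hat\Omega/R_{n-1}.\tag{7}$$

Negative Schwarzian derivative gives $|\phi'(0)|\le1$ and makes $|\phi'|^{-1/2}$ concave on $U_n$. Thus $|\phi'(t)|\ge|\phi'(s)|/4$ when $s$ lies between $0$ and $t$. Write $\omega_W[I]=\{c\in\omega_W:\xi_p\in I\}$. Then (5) gives

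$$|\omega_W[(0,x)]|\gtrsim\sigma(W)|x|,\qquad \frac{|\omega_W[I]|}{|\omega_W[I^*]|}\lesssim\sup_{J_n}\frac{|I|}{|I^*|}.\tag{8}$$

Here $I,I^*\subset U_n$ are adjacent intervals on one side of $0$, with $I^*$ the outer one, and all endpoints persist over $\hat D_n$. For the ratio, apply (5) at the parameter corresponding to the common endpoint.

Finally, *$|U_n|$ varies by a bounded factor over $J_n$, and $|U_n'|$ over $J_n'$.* By (5) and (H), this holds for $|U_n|/R_{n-1}$ and $|U_n'|/R_n$. It remains to treat $R_n$ on $J=J_{n+1}$ or $J=J_n'$.

By (6) and (7), both $J_i'$ and $J_{i+1}$ have hyperbolic diameter $O((R_i/R_{i-1})^b)$ in $\hat D_i$. The function $w_i/w_{i-1}$ is bounded and zero-free there. So its logarithm oscillates on $J$ by $O(1)$ for $i=n$, and by $O(|J|/|J_{i+1}|)$ for $i<n$. The lengths $|J_i|$ decrease geometrically by (6), so these oscillations have a bounded sum.

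**(v) *An upper bound for widths.*** For every primary window,

$$|W|^{1/2}\lesssim\sigma(W)\prod_n(1+KP_n)^{1/2}.\tag{11}$$

Sums like those in the proof were studied in [17].

*Proof.* Let $\Sigma_n$ be the supremum of $\sum_{k=0}^{m-1}|(f^k)'(fx)|^{-1}$ over $x\in U_n$ with first return time $m$. By (9), $|W|\lesssim\sigma(W)^2\Sigma_\ell$ at level $\ell$. Also $\Sigma_0\lesssim1$, since $|f'|\ge1+b$ off $U_0$.

Take $x_0\in U_{n+1}$. Let $x_1,x_2,\dots$ be its visits to $U_n$ before it returns to $U_{n+1}$, and let $d_i$ be the absolute derivative from $fx_0$ to $fx_i$. Then $\Sigma_{n+1}\le\Sigma_n(1+\sup\sum_{i\ge1}1/d_i)$. It suffices to show that $\sum1/d_i\lesssim\theta_n+P_n$.

Write $U_n=(-X,X)$ and $m_i=d_iX^2/(X^2-x_i^2)$. Fix a small $\delta$. Call $x_i$ an *edge point* if it lies in a wide branch and $|x_i|>(1-\delta)X$. If $|x_i|\le(1-\delta)X$, then $d_i\asymp m_i$. Otherwise there are three cases.

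- If $x_{i-1}$ is an edge point, then $d_i\ge(1+b)d_{i-1}$, since the nearby fixed point repels.
- If $x_{i-1}$ is any other point of a noncentral branch $B$, then $d_i\gtrsim m_{i-1}$. Indeed, by (B) the derivative from $fx_{i-1}$ to $x_i$ is $\asymp X/|fB|\gtrsim X/(X^2-x_{i-1}^2)$.
- If $x_{i-1}\in U_n'$, then $d_i\gtrsim m_{i-1}/\theta_n$, by the bound on $S$ in (iii).

So we need only sum $1/m_i$ over points that are not edge points.

Consider the indices with $x_{i-1}\notin U_n'$, together with $i=1$ when there is no cascade. By (A), $U_n$ pulls back diffeomorphically from $x_i$ to an interval around $fx_0$ that omits $f(\partial U_{n+1})$. The passage between successive such indices expands the Poincaré metric of $U_n$. The factor is at least $1+b$ unless the passage starts at an edge point. After $j$ such factors,

$$m_i\gtrsim(1+b)^jX|x_i|/|U_{n+1}|^2\gtrsim(1+b)^j/\theta_n.$$

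These indices contribute $O(\theta_n)$.

The other indices form runs of $g_n$, each starting at $x_0$ or at a point $x_j\in U_n'$ already counted. A run contributes $\lesssim d_j^{-1}\sum_k|(G^{k-1})'(z_1)|^{-1}$, where $z_k$ is its rescaled orbit. In the high case the sum is bounded, by (10). In the low case, bounded distortion on disjoint fundamental intervals gives $|(G^{k-1})'(z_1)|\asymp(z_{k+1}-z_k)/(z_2-z_1)$ while $z_k$ is bounded. Afterwards the derivative grows geometrically. The sum is therefore

$$\lesssim\int\frac{dz}{(\eta_n+(z-z_*)^2)^2}\lesssim\eta_n^{-3/2}.\qquad∎$$

**(vi) *Reaching the large scale.*** Call a $0$-good time *free*. For an $n$-piece of time $p$, with $n\ge1$, let $O(W)$ be the set of $c\in\omega_W$ for which $\xi_p$ lies in an ordinary branch. Let $E(W)$ be the set of $c\in\omega_W\setminus\omega_W'$ that have a free time after $p$ and no later than the next return to $U_n$. Then

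$$|E(W)|\gtrsim|O(W)|\gtrsim|\omega_W'|/\theta_n,\qquad |O(W)\setminus E(W)|\lesssim\theta_n|\omega_W|.\tag{12}$$

*Proof.* No special branch meets $Y_n$. Let $x$ be an end of $U_n'$. By (i), there is $M$ with $M-1\gtrsim1/\theta_n$ such that $Mx$ is inner and $[x,Mx]\subset Y_n$. Applying (5) to $0,x,Mx$ gives the bound on $|O(W)|$.

Let $\pi_n$ be the supremum, over $n$-pieces of time $p$, of the fraction of parameters that reach $U_n'$ at a time $t\ge p$ with no free time in $(p,t]$. Put $\pi_0=0$. Cover $O(W)$ by the disjoint pieces of the first $(n-1)$-good time after $p$. They lie in $\omega_W\setminus\omega_W'$. Since $U_n\subset U_{n-1}'$, a fraction at least $1-\pi_{n-1}$ of each lies in $E(W)$.

The set defining $\pi_n$ is a union of intervals $\omega_{\tilde W}'$, where $\tilde W$ is reached through noncentral branches without a free time. The sets $E(\tilde W)$ are disjoint from each other and from this union. Hence

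$$\pi_n\le K\theta_n\frac{1-\pi_n}{1-\pi_{n-1}},\qquad\text{that is,}\qquad \frac1{1-\pi_n}\le1+\frac{K\theta_n}{1-\pi_{n-1}}.$$

It follows that $1-\pi_n\gtrsim1$ and $\pi_n\lesssim\theta_n$, which proves (12). ∎

**(vii) *Windows that do not regain the large scale.*** Take a regular $n$-piece of time $q$, with window $\hat W$. An *$n$-successor* of $\hat W$ is a window of period $p>q$, centered in $\omega_{\hat W}$, whose critical orbit avoids $U_{n+1}$ during $[q,p)$ and has no free time in $(q,p]$. By (B), $p$ is $n$-good. Summing over successors,

$$\sum_W\sigma(W)\lesssim(\theta_n+H_{n-1})\,\sigma(\hat W).\tag{13}$$

If $q=r_n$, then also $\sum\sigma(W)\eta_n^{-3/4}\lesssim\theta_n\sigma(\hat W)$, summed over the successors with $L_n>1$.

*Proof.* The sets $E(W)$, including $E(\hat W)$, are disjoint, since successors have no intervening free time.

First consider successors that avoid $U_n'$ during $[q,p)$. Suppose $H_{n-1}=0$. Apply (8) to the pairs $B,B^*$. The special branches account for measure $O(\theta_n|O(W)|)$ in $\omega_W$, and likewise in $\omega_{\hat W}$. So (6), (8) and (12) give

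$$|E(W)|\gtrsim|\omega_W|\gtrsim\sigma(W)|U_n|,\qquad |\omega_{\hat W}\setminus E(\hat W)|\lesssim\theta_n\sigma(\hat W)|U_n|.$$

Disjointness and the last statement of (iv) give (13) for these successors.

Suppose instead that $H_{n-1}>0$. If $\eta_{n-1}\ge\eta_0$, applying (8) to $Z$ gives $|E(W)|\gtrsim\sigma(W)|U_n|$. Otherwise apply (8) to $(x',x'')$. This gives $|E(W^+)|\gtrsim\eta_{n-1}^{1/2}\sigma(W)|U_n|$, where the successor $W^+$ follows $W$ by one wide branch. The map $W\mapsto W^+$ is injective. In both cases we sum inside $\omega_{\hat W}$.

Group the remaining successors by their first visit to $U_n'$ from time $q$ on. This places $\omega_W$ inside $\omega_{\tilde W}'$, where $\tilde W$ is $\hat W$ or a successor already counted. By (12), each group satisfies

$$\sum|\omega_W'|\lesssim\theta_n\sum|E(W)|\le\theta_n|\omega_{\tilde W}'|.$$

All these parameters lie in $J_n'$. By (6) and (iv), the group contributes $O(\theta_n\sigma(\tilde W))$. This proves (13).

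For the last assertion, the maximal intervals $\omega_W'$ are disjoint and have total length $O(\theta_n|J_n'|)$. On each, $\eta_n$ varies by a bounded factor, and the intervals $\omega'$ nested inside it have total length at most a constant times its own. Since $\int_{J_n'\setminus W_n}\eta_n^{-15/16}\lesssim|J_n'|$, Hölder's inequality finishes the proof. ∎

**(viii) *All windows with a given root.*** Let $q_0\le p$ be the last free time of the center of a primary window of period $p$. Then $\xi_{q_0}\in U_1$, since otherwise $q_0+2$ would be free. Call the real regular $1$-piece $\omega$ of time $q_0$ the *root* of the window. Then

$$\mathcal M(\omega):=\sum_{W\text{ with root }\omega}|W|^{1/2}\lesssim|\omega|\operatorname*{ess\,inf}_\omega\Psi,\qquad \Psi=(c_*-c)^{-1/2}\prod_n(1+KP_n)^{1/2}(1+nH_n),\tag{14}$$

and $\Psi\in L^{5/4}$.

*Proof.* The *rank* of $W$ is the largest $n$ such that $U_n$ is visited during $[q_0,p)$. It is $0$ if $p=q_0$. For rank $n\ge1$, let $q$ be the first such visit. It is regular by (B). Its window $\hat W$ has the same root and smaller rank, and $W$ is an $n$-successor of $\hat W$. Give each window the weight

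$$v_n(W)=\sigma(W)\prod_m(1+KP_m)^{1/2}\prod_{m\ge n}(1+mH_m).$$

Let $s_n$ be the total of $v_n$ over windows with root $\omega$ and rank at most $n$.

Suppose $\hat W$ has level $\ell>n$. Its successors also have level $\ell$, and share $J_{\ell-1}$ and $L_{\ell-1}$ with it. By (6), $\eta_{\ell-1}$ changes by a bounded factor, and so do the products in $v_n$. If $\ell=n$, the only new factor is $O(n\eta_n^{-3/4})$, and it occurs only when $L_n>1$. In both cases (vii) bounds the total weight of the successors by $K(\theta_n+H_{n-1})v_n(\hat W)$.

Since $v_{n-1}=(1+(n-1)H_{n-1})v_n$, we get $s_n\le(1+K\theta_n)s_{n-1}$ for all large $n$, and $s_n\lesssim s_{n-1}$ for every $n$. Now use (11), together with $\sigma\asymp|\omega|/|U_1|$ for the root and $|U_1|\asymp(c_*-c)^{1/2}$. This proves the bound on $\mathcal M$.

The $n$th factor of $\Psi^{5/4}$ is constant on each $J_{n+1}$. By (6), its mean over $J_n$ is $1+O(\theta_n)$. The first factor is integrable to this power and varies boundedly on each $J_1$. So $\Psi\in L^{5/4}$. ∎

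The same recursion bounds the tail. If the window of $\omega$ has level above $n$ and no finite cascade from level $n$ on, then ranks above $n$ contribute $O(\theta_n)$ times the bound in (14).

**(ix) *Counting near a typical parameter.*** Almost every $c\in Q_0$ has the following properties.

- The limit of $k^{-1}\log|\Lambda_k|$ exists and equals $\lambda(c)>0$ [10,11]. Consequently $\tau(c)\ne0$ [18].
- There are finitely many cascades and infinitely many free times. This follows from (6), the bound on $\pi_n$, and the Borel–Cantelli lemma.
- The multipliers of two distinct cycles are multiplicatively independent. A relation holding at infinitely many parameters would hold along an algebraic curve. A zero of one multiplier on that curve would give two superstable cycles.

Fix such a $c$. In this item, constants may depend on it.

For $x\in U_1$ let $t(x)$ be the first positive time at which $x$ enters $U_1$ with a diffeomorphic pullback of $U_0$. Put $T=f^{t}$. This is the canonical induced map of [19]. It has full branches and bounded distortion.

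Under the Collet–Eckmann condition, intervals reach a fixed size with bounded distortion at times having exponential tails [20]. Each interval of that size contains a diffeomorphic pullback of $U_0$ of bounded order. So $t$ has exponential tails. Since $|f'|\le4$, the branches of $T$ satisfy $\sum|B|^s<\infty$ for some $s<1$.

Let $h$ be the invariant probability density of $T$, and let $\chi=\int h\log|T'|$. The last summability condition and the independence of multipliers are the hypotheses of the counting theorem of Lalley and of Pollicott and Urbański [21]. For $y\in U_1$, an interval $I\subset U_1$, and inverse branches $\phi$ of iterates of $T$, it states that

$$\#\{\phi:\ \phi(y)\in I,\ |\phi'(y)|\ge1/M\}\sim\frac{|I|\,h(y)}{\chi}M.\tag{15}$$

Let $\mathcal B$ be the set of $y\in U_1$ that hit $0$ at a time $m<t(y)$, including $y=0$. Put $e(y)=1/|(f^m)'(y)|$. Spreading $h$ along the excursions of $T$ defines $\rho_c$ pointwise. With $\lambda=\chi/\int th$, this gives

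$$\frac{\rho_c(0)}{\lambda(c)}=\frac1\chi\sum_{y\in\mathcal B}h(y)e(y).\tag{16}$$

Let $\omega_1\supset\omega_2\supset\cdots$ be the regular $1$-pieces containing $c$, with times $q_k$. Let $\psi_k$ be the inverse branch of $f_c^{q_k-1}$ from $U_0$ to a neighborhood of $c$. Uniformly for $c'\in\omega_k$, with $q=q_k$ and $x=\xi_q(c')$,

$$\Lambda_q(c')\sim1/\psi_k'(x),\qquad \xi_q'(c')\sim\tau(c)/\psi_k'(x).\tag{17}$$

To prove this, note that the existence of $\lambda$ gives the lower bound $e^{-o(q)}$ for $|\xi_j|$, $1\le j\le q$, and for the derivative along each subsegment of this orbit. By Koebe's theorem the same holds for the backward orbits, along $\psi_k$, of points near $\overline{U_1}$. These orbits therefore persist for $|c'-c|\le e^{-\lambda q/2}$, and their derivatives change by factors $1+o(1)$. Dominated convergence gives $\xi_q'/\Lambda_q\to\tau(c)$. Thus $\xi_q$ crosses $U_1$ while $c'$ moves by only $e^{-\lambda q+o(q)}$, which proves (17).

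The same perturbation estimate applies to any further branch $\phi$ whose order is at most a small multiple of $q$. For fixed $y\in\mathcal B$, the equation $\xi_q=\phi(y)$, continued in the parameter, thus determines a primary window in $\omega_k$. Different pairs $(\phi,y)$ give different windows. By (9) and (17),

$$|W|^{1/2}\sim\tfrac32|\tau|^{-1/2}\,|\psi_k'(\phi y)|\,|\phi'(y)|\,e(y),\qquad |\omega_k|\sim|\tau|^{-1}\int_{U_1}|\psi_k'|.\tag{18}$$

Also, the fraction of $\omega_k$ on which $q_{k+1}-q_k>\sqrt{q_k}$ is exponentially small in $\sqrt{q_k}$. By the conditional Borel–Cantelli lemma, $\log|\omega_{k+1}|/\log|\omega_k|\to1$ for almost every $c\in Q_0$.

We now derive the lower bound in the theorem. Denote the integrand of (3), including the factor $3/2$, by $\mathcal A(c)$. Fix $\delta>0$, and let $\omega(c,\Delta)$ be the first $\omega_k$ shorter than $\Delta^{1/2-\delta}$. As $c$ varies, these intervals are disjoint or equal. For almost every $c$ and small $\Delta$, their length exceeds $\Delta^{1/2-\delta/2}$.

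A branch with $|\phi'|\ge1/M$ has order $O(\log M)$ [22]. So if $\delta$ is below a threshold depending on $c$, Eq. (18) applies to all branches needed to count widths above $\Delta$. Divide $U_1$ into intervals on which $\psi_k'$ is nearly constant, apply (15), and sum over finite subsets of $\mathcal B$. By (16),

$$\liminf_{\Delta\to0}\frac{\Delta^{1/2}\,\#\{W\subset\omega(c,\Delta):|W|>\Delta\}}{|\omega(c,\Delta)|}\ge\mathcal A(c).$$

Integrate over $c$, use Fatou's lemma, and let $\delta\to0$. This gives $\liminf\Delta^{1/2}N_1(\Delta)\ge\int\mathcal A$. The bound is unchanged if we count only windows above any fixed level.

For the upper bound put $\zeta_k=\mathcal M(\omega_k)/|\omega_k|$ and $\nu_k=|\psi_k'|/|\psi_k(U_1)|$. We claim that

$$\zeta_k=\tfrac32|\tau|^{1/2}\sum_{y\in\mathcal B}\nu_k(y)e(y)+o(1).$$

By (viii), ranks above $n$ contribute $O(\theta_n\Psi(c))$. For the other windows, the orbit after the root time avoids $U_{n+1}$ until it closes. The set of orbits avoiding this interval is hyperbolic and has dimension less than one, uniformly near $c$ [23]. The corresponding weights $e(y)$ are therefore summable uniformly in the parameter. By (5) and (11), long final segments are negligible. Equation (18) with $\phi=\mathrm{id}$ handles the finitely many that remain, and the claim follows.

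Next we average over $k$. By (17), the conditional law on $\omega_k$ of the next $j$ branches of $T$ is, up to $o(1)$, their law at the fixed parameter $c$ with initial density $\nu_k$. These densities are uniformly Lipschitz, so a large iterate of $T$ carries all of them close to $h$.

If $X_k$ is bounded and determined by $\omega_{k+j}$, the martingale strong law says that the averages of $X_k-\mathbb E(X_k\mid\omega_k)$ tend to zero almost everywhere. Apply this to indicators of finite itineraries. It shows that the points $\xi_{q_k}$ are equidistributed with respect to $h$, and that the averages of $\nu_k$ tend to $h$. In particular,

$$\log(1/|\omega_k|)=\sum_{i<k}\log|T'(\xi_{q_i})|+O(1)\ge(\chi-o(1))k.$$

Together with (16), these facts give, for almost every $c\in Q_0$,

$$\limsup_{s\to0}\frac1{\log(1/s)}\sum_{|\omega_k|>s}\zeta_k\le\mathcal A(c).$$

For $c$ in a window, the sum has finitely many terms. By (14),

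$$\sum_{|W|>\Delta}|W|^{1/2}\le\int\sum_{k:\ K\Psi|\omega_k|>\sqrt\Delta}\zeta_k\,dc.$$

The lengths $|\omega_k|$ decrease geometrically by (6). So the integrand is $O(\Psi\log(K\Psi/\Delta))$, and $\Psi\log\Psi$ is integrable. The reverse Fatou lemma gives

$$\limsup_{\Delta\to0}\frac1{\log(1/\Delta)}\sum_{|W|>\Delta}|W|^{1/2}\le\frac12\int\mathcal A.\tag{19}$$

The same domination shows that the left side is finite. With the lower bound, this proves $\int\mathcal A<\infty$.

We now remove the restriction $c<c_*$. In the range with $2^j$ bands, use the $j$th period-doubling renormalization, with the parameter magnified by $\delta_F^j$, where $\delta_F>1$ is Feigenbaum's constant. Over the relevant complex wakes, these families converge to the unstable manifold of renormalization [24]. The results quoted in (i) hold for quadratic-like families, so their constants are uniform in $j$.

Items (ii)–(viii) used the form (1) only through these properties:

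- negative Schwarzian derivative, and the factorization $f=\varphi(x^2)$ with bounded distortion;
- a bound on $\partial_cf$, and uniform expansion of orbits outside $U_0$;
- the transversality relation $|U_1|\asymp(c_*-c)^{1/2}$.

All of them hold uniformly in $j$. In the original parameter, the $j$th range therefore contributes $O(\delta_F^{-j/2}\log(2/\Delta))$ to the sum in (19). The local calculation in (ix) is unchanged. Summing over $j$ gives both bounds with $\int\mathcal A=A<\infty$. Also $A>0$, because $|Q_0|>0$.

To obtain (4) for $u(t)=t^{1/2}N_1(t)$, use the identity

$$\sum_{|W|>\Delta}|W|^{1/2}=u(\Delta)+\frac12\int_\Delta^\infty u(t)\,\frac{dt}t.$$

We know that $\liminf u\ge A$. By (19), the logarithmic mean of $u$ then tends to $A$, and $u(\Delta)=o(\log(1/\Delta))$. These statements imply (4).

It remains to treat $F_0$. Each window makes a set of measure at most $2\min(|W|,\epsilon)$ uncertain. Hence

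$$\tfrac94F_0(\epsilon)\le2\int_0^\epsilon N_1(t)\,dt+2\epsilon.$$

After division by $\sqrt\epsilon$, the right side has logarithmic mean $4A$ and is $o(\log(1/\epsilon))$.

Conversely, fix $M$, and take a window $W$ of level $\ell\ge n$ with $|W|>\epsilon/M$. If $M\theta_n$ is small, (6) shows that its $2\epsilon$-neighborhood lies in $J_\ell$. Outside $W$, this neighborhood is covered up to measure zero by intervals $J_{\ell+1}$ of length $O(\theta_n\epsilon)$. Windows occupy a fraction $O(\theta_n)$ of each.

So the sets $(W\pm\epsilon)\setminus W$ are disjoint for distinct such windows, and all but a fraction $O(M\theta_n)$ of each lies in $Q_0$. Apply the lower bound for windows of level at least $n$. Letting $n\to\infty$ and then $M\to\infty$ gives

$$\liminf_{\epsilon\to0}\tfrac94\,\epsilon^{-1/2}F_0(\epsilon)\ge4A.$$

This completes the proof of the theorem. ∎

To summarize, the uncertainty exponent for large chaotic attractors is exactly $1/2$, and Eq. (3) expresses the prefactor through the dynamics of those attractors. Equation (4) also gives

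$$\lim_{s\downarrow1/2}(2s-1)\sum_W|W|^s=A.$$

The series in (2) therefore converges exactly when $\beta<1/2$, and its unique root lies strictly between $0$ and $\alpha$. This step of [7] now needs no assumed power law. We have not shown that this root equals the true exponent for attractors of all sizes, nor that the exceptional set of scales in the theorem can be removed.
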